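\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}

\title[Volume comparison and semi-local simple connectedness]{Volume comparison and semi-local simple connectedness of non-collapsing Ricci limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pan and Wei that a non-collapsing Ricci limit space $X$ is semi-locally simply connected, in its sharp local form: given $x\in X$ and $\epsilon>0$, loops in $B_t(x)$ contract in $B_{(1+\epsilon)t}(x)$ once $t$ is small. Curvature enters only through the Bishop--Gromov inequality.
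\end{abstract}

\maketitle

\section*{Introduction}

A Gromov--Hausdorff limit of $n$-manifolds with lower bounds on Ricci curvature and volume can be topologically wild: by Menguy's examples \cite{Men}, it need not be locally contractible. Its one-dimensional topology is better behaved. Sormani and Wei \cite{SW1,SW2} constructed a universal cover for every Ricci limit space. Pan and Wei \cite{PW} then proved the following theorem, which shows that in the non-collapsing case this cover is simply connected.

\begin{thmA}[\cite{PW}]
Suppose that $(X,p)$ is the pointed Gromov--Hausdorff limit of complete Riemannian $n$-manifolds $(M_i,p_i)$ satisfying
$$\Ric_{M_i}\ge -(n-1),\qquad \vol(B_1(p_i))\ge v>0.$$
Then $X$ is semi-locally simply connected.
\end{thmA}

Their full result is local, and it measures the room needed to contract a loop. All balls $B_r(x)$ in this paper are open.

\begin{defn}
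The \textit{module of $1$-contractibility} $\rho(t,x)$ at a point $x$ of a metric space is the infimum of the radii $R\ge t$ such that all loops in $B_t(x)$ are contractible in $B_R(x)$. It is $\infty$ if there is no such radius.
\end{defn}

\begin{thm}[\cite{PW}]\label{main}
Suppose that $(X,p)$ is the pointed Gromov--Hausdorff limit of possibly incomplete Riemannian $n$-manifolds $(M_i,p_i)$, where for every $i$:\\
(1) $B_2(p_i)$ has compact closure and does not meet $\partial M_i$;\\
(2) $\Ric\ge-(n-1)$ on $B_2(p_i)$, and $\vol(B_1(p_i))\ge v>0$.\\
Then every $x\in B_1(p)$ satisfies
$$\lim_{t\to0}\frac{\rho(t,x)}{t}=1.$$
\end{thm}

Our purpose is to prove both theorems using only the Bishop--Gromov inequality and elementary topology.

We first recall the earlier proofs. The basic obstacle is that $M_i$ may contain non-contractible loops whose lengths tend to $0$ \cite{Ot}. Pan and Wei divide the points of $X$ into three types and prove $\rho(t,x)\to0$ by induction on the volume density, using volume convergence and equivariant limits of local covers. A second argument gives the ratio $1$. It combines the Abresch--Gromoll inequality \cite{AG}, Sormani's uniform cut lemma \cite{Sor}, and the theorem that tangent cones are metric cones \cite{CC}.

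Wang \cite{Wa1} later proved $\rho(t,x)\to0$ with no volume bound and no division into types. His proof rests on a slice theorem for pseudo-group actions \cite{PWa}, and through it on the regularity theory of \cite{CC,CN}. Xu \cite{Xu} removed the pseudo-groups by means of a precompactness theorem for covers of balls. Another proof by Wang \cite{Wa2}, valid for $\mathrm{RCD}^*(K,N)$ spaces, starts from the stability of relative $\delta$-covers \cite{SW2,MW}, which depends on the excess estimate and the density of regular points. These later proofs allow collapsing, which ours does not, but they do not address the ratio $\rho(t,x)/t$.

Our argument runs as follows. Let $r<t<R$, and take the cover of a Riemannian ball $B_R(x)$ determined by the loops in $B_r(x)$. The $r$-balls upstairs and downstairs have equal volume. If some loop in $B_t(x)$ cannot be deformed into $B_r(x)$, then the $R$-ball upstairs covers a whole ball of radius $R-t$ twice. Volume comparison on the cover then forces the volume ratio at $x$ to drop by a definite amount between the scales $r$ and $R$ (Lemma \ref{key}). But a bounded monotone function is almost constant near $0$. It follows that a small loop in $X$ bounds discs which may be discontinuous, but whose jumps are as small as we please (Proposition \ref{almost}). Successive corrections of such a disc converge to a continuous one (Lemma \ref{fill}). All points are treated alike, no limit of covers or tangent cone is taken, and the ratio $1$ comes out at once.

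The new ingredient is Lemma \ref{key}; the ideas around it have a history. Comparing volumes on a cover with volumes downstairs is the method of Anderson \cite{An1,An2}, and it is also used in \cite{PW}. The center of the doubly covered ball plays the role of Sormani's cut point, and Wan \cite{Wan} has derived a volume ratio estimate from her lemmas. The near constancy of the volume ratio at small scales is familiar from \cite{CC}. Lemma \ref{fill} is a version of the construction on finer and finer skeleta in \cite{PW}. The observation that this construction only needs loops to be deformable to tiny loops is due to Wang \cite{Wa1,Wa2}. We shorten the construction by using maps with small jumps, in the spirit of Klee's $\epsilon$-continuous maps \cite{Kl}. None of the results of these papers is assumed below.

As by-products, we obtain a rate of convergence in Theorem \ref{main} (Remark \ref{rate}) and an explicit constant in the half volume corollary of \cite{PW}.

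\begin{cor}\label{half}
Let $M$ be a complete $n$-manifold with $\Ric\ge0$ whose asymptotic volume ratio $L$ exceeds $1/2$. For all $x\in M$ and $t>0$, loops in $B_t(x)$ are contractible in $B_{Ct}(x)$, where
$$C=\left(1-(L^{-1}-1)^{1/n}\right)^{-1}.$$
\end{cor}

\tableofcontents

\section{Volume ratio and loops in a ball}\label{sec_volume}

In this section we work on a single connected Riemannian $n$-manifold, which need not be complete. Fix $\kappa\ge0$, and let $V(s)$ be the volume of an $s$-ball in the simply connected $n$-dimensional space form of curvature $-\kappa$.

We call $B_R(x)$ \textit{admissible} if it misses the boundary of the manifold, all unit speed geodesics from $x$ are defined on $[0,R)$, and $\Ric\ge-(n-1)\kappa$ on $B_R(x)$.

\begin{thm}[Bishop--Gromov]\label{BG}
If $B_R(x)$ is admissible, then $\vol(B_s(x))/V(s)$ is at most $1$ and is non-increasing in $s\in(0,R]$.
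\end{thm}

See \cite{Pet}. Completeness is not needed here: both the Hopf--Rinow argument that joins $x$ to each point of $B_R(x)$ by a minimal geodesic and the comparison in polar coordinates use only geodesics from $x$ of length less than $R$.

\begin{lem}\label{key}
Let $B_R(x)$ be admissible and let $0<r<t<R$. Suppose that some loop in $B_t(x)$ is not freely homotopic in $B_R(x)$ to any loop in $B_r(x)$. Then there is $y\in B_t(x)$ such that
$$\frac{\vol(B_r(x))}{V(r)}-\frac{\vol(B_R(x))}{V(R)}\ \ge\ \frac{\vol(B_{R-t}(y))}{V(R)}.$$
\end{lem}

\begin{proof}
Let $G$ be the image of $\pi_1(B_r(x),x)$ in $\pi_1(B_R(x),x)$. Let
$$\pi:(U,\hat x)\to(B_R(x),x)$$
be the connected cover associated to $G$, with the pulled-back Riemannian metric. Thus a loop at $x$ lifts to a loop at $\hat x$ exactly when its class lies in $G$. Paths from $x$ of length less than $R$ stay in $B_R(x)$ and lift to $U$. Hence $B_R(\hat x)$ is admissible, and $\pi(B_s(\hat x))=B_s(x)$ for $s\le R$.

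First, $\pi$ is injective on $B_r(\hat x)$. Indeed, if two points of this ball have the same image, join $\hat x$ to each of them by a path of length less than $r$. The projected paths form a loop in $B_r(x)$. Its class lies in $G$, so its lift is closed and the two points coincide. Therefore
$$\vol(B_r(\hat x))=\vol(B_r(x)).$$

Second, $\pi$ is not injective on $B_t(\hat x)$. Otherwise $\pi:B_t(\hat x)\to B_t(x)$ would be a bijective local homeomorphism, hence a homeomorphism. Every loop in $B_t(x)$ based at $x$ would then lift to a loop at $\hat x$, and so have its class in $G$. Since $B_t(x)$ is path connected, this contradicts the hypothesis.

So some $y\in B_t(x)$ has two distinct preimages in $B_t(\hat x)$. A path from $y$ of length less than $R-t$ stays in $B_R(x)$, and its lifts from these two preimages end at distinct points of $B_R(\hat x)$. Thus the local isometry $\pi$, restricted to $B_R(\hat x)$, covers each point of $B_R(x)$ at least once and each point of $B_{R-t}(y)$ at least twice. Theorem \ref{BG} on $U$ now gives
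$$\frac{\vol(B_R(x))+\vol(B_{R-t}(y))}{V(R)}\le\frac{\vol(B_R(\hat x))}{V(R)}\le\frac{\vol(B_r(\hat x))}{V(r)}=\frac{\vol(B_r(x))}{V(r)}.\qedhere$$
\end{proof}

\section{Almost contractible loops in the limit space}\label{sec_almost}

We now carry Lemma \ref{key} over to the limit. In this section and the next, $M_i$ and $X$ are as in Theorem \ref{main}, and $\kappa=1$. A ball $B_R(y)\subset M_i$ is then admissible whenever $d(y,p_i)+R\le2$.

As usual, the limit $X$ is complete, so closed balls about $p$ of radius less than $2$ are compact. Any two points of $B_1(p_i)$ are joined by a minimal geodesic in $B_2(p_i)$. Passing to the limit, any two points of $B_1(p)$ are joined by a minimal geodesic in $X$. We fix metrics on $M_i\sqcup X$ that realize the convergence, and positive numbers $\tau_i\to0$ such that $d(p_i,p)\le\tau_i$, each point of $B_1(p)$ is within $\tau_i$ of a point of $M_i$, and each point of $B_1(p_i)$ is within $\tau_i$ of a point of $X$.

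Let $D\subset\mathbb{R}^2$ be the closed unit disc. Loops are continuous maps defined on $\partial D$.

\begin{defn}
For a map $f$ from $D$ to a metric space, not necessarily continuous, the \textit{jump} of $f$ is
$$J(f)=\sup_{z\in D}\ \limsup_{w\to z}\ d(f(w),f(z)).$$
A \textit{$\delta$-filling} of a loop $c$ is such a map with $f|_{\partial D}=c$ and $J(f)<\delta$. We say that $c$ is \textit{almost contractible} in a set $A$ if, for every $\delta>0$, it has a $\delta$-filling with values in $A$.
\end{defn}

A map is continuous exactly when its jump is $0$. The triangle inequality gives
\begin{equation}\label{jump}
J(g)\le J(f)+2\sup_{z\in D}d(f(z),g(z)).
\end{equation}

The next lemma is the only place where the proof of Theorem \ref{main} uses non-collapsing.

\begin{lem}\label{lower}
There is $a=a(n,v)>0$ such that
$$\vol(B_{\epsilon t}(y))\ge a\,\epsilon^n\,V(2t)$$
for all $y\in B_1(p_i)$, $t\in(0,1/2]$ and $\epsilon\in(0,1]$.
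\end{lem}

\begin{proof}
Let $m$ be the midpoint of a minimal geodesic from $p_i$ to $y$. The balls $B_{3/2}(m)$ and $B_1(y)$ are admissible, and they contain $B_1(p_i)$ and $B_{1/2}(m)$, respectively. Theorem \ref{BG}, applied at $y$ and at $m$, gives
$$\vol(B_{\epsilon t}(y))\ge\frac{V(\epsilon t)}{V(1)}\cdot\frac{V(1/2)}{V(3/2)}\cdot v.$$
The lemma follows because $V(s)/s^n$ lies between two positive constants on $(0,1]$.
\end{proof}

For each $x\in B_1(p)$, fix points $x_i\in B_1(p_i)$ converging to $x$, and put
$$\theta_x(s)=\limsup_{i\to\infty}\frac{\vol(B_s(x_i))}{V(s)},\qquad s\in(0,1].$$
By Theorem \ref{BG}, $\theta_x$ is non-increasing and at most $1$. Hence $\theta_x(0+)$ exists, and
\begin{equation}\label{deficit}
\eta_x(s):=\theta_x(0+)-\theta_x(s)\to0\quad\text{as }s\to0.
\end{equation}

\begin{prop}\label{almost}
Let $x\in B_1(p)$ and $\epsilon\in(0,1]$. Suppose that
\begin{equation}\label{small}
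0<2t<1-d(x,p),\qquad \eta_x(2t)<a\,\epsilon^n,
\end{equation}
as is the case for all small $t>0$ by \eqref{deficit}. Then every loop in $B_t(x)$ is almost contractible in $B_{(1+\epsilon)t}(x)$.
\end{prop}

\begin{proof}
Let $c$ be a loop in $B_t(x)$ and let $\delta>0$. By compactness, $c$ lies in $B_s(x)$ for some $s<t$. Put $R=s+\epsilon t$, so that $R<(1+\epsilon)t\le2t$, and fix $0<r<\min\{s,\delta\}$. By monotonicity,
$$\theta_x(r)-\theta_x(R)\le\eta_x(2t)<a\,\epsilon^n.$$
From now on, $i$ is large and runs through a subsequence that realizes the upper limit $\theta_x(R)$. Then $B_R(x_i)\subset B_1(p_i)$, and by Lemma \ref{lower},
$$\frac{\vol(B_r(x_i))}{V(r)}-\frac{\vol(B_R(x_i))}{V(R)}<a\,\epsilon^n\le\frac{\vol(B_{R-s}(y))}{V(R)}$$
for all $y\in B_s(x_i)$. By Lemma \ref{key}, every loop in $B_s(x_i)$ is therefore freely homotopic in $B_R(x_i)$ to a loop in $B_r(x_i)$.

Cut $c$ into finitely many arcs of diameter at most $\tau_i$. Move each division point to a point of $M_i$ within $\tau_i$ of it, and join consecutive points by minimal geodesics, which have length at most $3\tau_i$. We obtain a loop $c_i$ with $d(c_i(z),c(z))\le5\tau_i$ on $\partial D$. For large $i$ it lies in $B_s(x_i)$.

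Define $f_i:D\to B_R(x_i)$ as follows. On the annulus $1/2\le|z|\le1$, it is a homotopy from $c_i$ on the outer circle to a loop in $B_r(x_i)$ on the inner circle. On $|z|<1/2$, it has the constant value $x_i$. Clearly $J(f_i)\le r$.

Finally, define $f:D\to X$ by letting $f=c$ on $\partial D$ and, for interior $z$, letting $f(z)$ be any point of $X$ within $\tau_i$ of $f_i(z)$. Then $d(f(z),f_i(z))\le5\tau_i$ on $D$. With \eqref{jump} this gives
$$J(f)\le r+10\tau_i,\qquad d(f(z),x)\le R+5\tau_i+d(x_i,x).$$
For large $i$, the map $f$ is a $\delta$-filling of $c$ with values in $B_{(1+\epsilon)t}(x)$.
\end{proof}

\section{Constructing homotopies}\label{sec_homotopy}

It remains to remove the jumps. We do so by refilling a disc one small triangle at a time, using the fact that Proposition \ref{almost} holds at every point of $B_1(p)$.

\begin{lem}\label{fill}
Let $x\in B_1(p)$, and let $R,\sigma>0$ with $R+\sigma<1-d(x,p)$. If a loop $c$ is almost contractible in $B_R(x)$, then it is contractible in $B_{R+\sigma}(x)$.
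\end{lem}

\begin{proof}
Let $K\subset B_1(p)$ be the closed ball of radius $R+\sigma$ about $x$, and put $\sigma_k=2^{-k}\sigma$. For each $k\ge1$ there is $\delta_k\in(0,\sigma_k/4]$ with the following property:

\smallskip
\noindent$(*)$ \textit{For all $y\in K$, loops in $B_{4\delta_k}(y)$ are almost contractible in $B_{\sigma_k/2}(y)$.}
\smallskip

\noindent Indeed, Proposition \ref{almost} with $\epsilon=1$ gives each $q\in K$ a radius $t_q\le\sigma_k/6$ such that loops in $B_{t_q}(q)$ are almost contractible in $B_{2t_q}(q)$. Cover the compact set $K$ by finitely many of the balls $B_{t_q/2}(q)$, and let $\delta_k$ be the least of the corresponding numbers $t_q/8$. If $y$ lies in one of these balls, then $B_{4\delta_k}(y)\subset B_{t_q}(q)$ and $B_{2t_q}(q)\subset B_{\sigma_k/2}(y)$. This proves $(*)$.

We construct $\delta_k$-fillings $f_k$ of $c$ such that $f_1(D)\subset B_R(x)$ and
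\begin{equation}\label{cauchy}
d(f_{k+1}(z),f_k(z))\le\sigma_k\quad\text{for all }z\in D.
\end{equation}
The first exists by hypothesis. Suppose that $f_1,\dots,f_k$ have been constructed. By \eqref{cauchy}, $f_k(D)\subset K$. Each $z\in D$ has a neighborhood that $f_k$ maps into $B_{\delta_k}(f_k(z))$. By the Lebesgue number lemma, $D$ has a finite triangulation such that $d(f_k(z),f_k(w))<2\delta_k$ whenever $z$ and $w$ lie in a common closed triangle.

Set $f_{k+1}=f_k$ on $\partial D$ and at all vertices. Map each remaining edge to a minimal geodesic between the images of its endpoints. This defines $f_{k+1}$ continuously on the $1$-skeleton. For each triangle $\Delta$, let $y\in K$ be the image of one of its vertices. Then
$$f_k(\Delta)\subset B_{2\delta_k}(y),\qquad f_{k+1}(\partial\Delta)\subset B_{4\delta_k}(y).$$
Identify $\Delta$ with $D$ by a homeomorphism, and use $(*)$ to extend $f_{k+1}$ over $\Delta$ as a $\delta_{k+1}$-filling with values in $B_{\sigma_k/2}(y)$. The triangles are closed and finite in number, so $J(f_{k+1})$ is the largest of the jumps of its restrictions to them. Hence $f_{k+1}$ is a $\delta_{k+1}$-filling of $c$. It satisfies \eqref{cauchy} because $\sigma_k/2+2\delta_k\le\sigma_k$.

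By \eqref{cauchy}, the maps $f_k$ converge uniformly to a map $H:D\to K$ with $H|_{\partial D}=c$ and $d(H(z),f_k(z))\le2\sigma_k$. The case $k=1$ gives $H(D)\subset B_{R+\sigma}(x)$. By \eqref{jump}, $J(H)\le\delta_k+4\sigma_k$ for every $k$. Thus $J(H)=0$, and $H$ is continuous.
\end{proof}

\section{Proof of $\lim_{t\to0}\rho(t,x)/t=1$}\label{sec_proof}

We can now prove the statements in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in B_1(p)$ and $\epsilon\in(0,1]$. All small $t>0$ satisfy \eqref{small}. For such $t$, Proposition \ref{almost} and Lemma \ref{fill} show that loops in $B_t(x)$ are contractible in $B_{(1+\epsilon)t+\sigma}(x)$ for every small $\sigma>0$. Hence
$$t\le\rho(t,x)\le(1+\epsilon)t.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $x\in X$, and take $x_i\in M_i$ converging to $x$. Put $\ell=d(x,p)+2$. For large $i$ we have $B_1(p_i)\subset B_\ell(x_i)$, so $\vol(B_1(x_i))\ge v\,V(1)/V(\ell)$ by Theorem \ref{BG}. Thus Theorem \ref{main} applies to $(M_i,x_i)\to(X,x)$. In particular, for small $t$ all loops in $B_t(x)$ are contractible in $X$.
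\end{proof}

\begin{rem}\label{rate}
Suppose that $0<2t<1-d(x,p)$ and $\eta_x(2t)<a$. Letting $\epsilon$ decrease to $(\eta_x(2t)/a)^{1/n}$ in the proof of Theorem \ref{main}, we obtain
$$1\le\frac{\rho(t,x)}{t}\le1+\left(\frac{\eta_x(2t)}{a(n,v)}\right)^{1/n}.$$
\end{rem}

\begin{proof}[Proof of Corollary \ref{half}]
Take $\kappa=0$. By Theorem \ref{BG} and the definition of $L$, we have $L\le\vol(B_s(y))/V(s)\le1$ for all $y\in M$ and $s>0$. Put $R=Ct\ge t$, and suppose that a loop in $B_t(x)$ is not contractible in $B_R(x)$. It lies in $B_s(x)$ for some $s<t$. Choose $r<s$ so small that $B_r(x)$ is contractible. Lemma \ref{key}, with the radii $r<s<R$, gives
$$1-L\ge L\,(1-s/R)^n>L\,(1-1/C)^n=1-L,$$
a contradiction.
\end{proof}

\end{document}
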